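\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Os}{\mathcal{O}_{\star}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tup}[1]{{\mathbf{#1}}}
\newcommand{\at}[2]{#1\langle #2\rangle}
\newcommand{\up}{^{\uparrow}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\ball}{\mathsf{Ball}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\Cor}{\mathsf{Cor}}

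\title{Twin-width and constant-time queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give optimal data structures for first-order queries in graphs of bounded twin-width. Fix a formula $\varphi$ and a constant $d$, and let an $n$-vertex graph be given by a contraction sequence of width at most $d$. After deterministic preprocessing in time $\Oh(n)$, each of the following tasks takes constant worst-case time.
\begin{itemize}
\item Decide whether a given tuple satisfies $\varphi$.
\item Given values for some of the free variables, count the satisfying assignments to the others.
\item Find the lexicographically next tuple satisfying $\varphi$.
\end{itemize}
For the first task, Gajarsk\'y, Pilipczuk, Przybyszewski, and Toru\'nczyk [ICALP 2022] needed either query time $\Oh(\log\log n)$ or preprocessing time $\Oh(n^{1+\varepsilon})$. For the first and the third task, our query time depends only on the number of free variables. If the vertices are numbered consistently with the contraction sequence, the data structures occupy $\Oh(n)$ \emph{bits}. As a consequence, $\Oh(n)$ bits suffice for constant-time access to a twin-ordered matrix, and for constant-time range counting in a pattern-avoiding permutation.
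\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{contraction sequence} of a graph starts from the partition of the vertex set into singletons and merges two parts at a time until one part remains. It has \emph{width} at most $d$ if, throughout this process, each part is fully adjacent or fully non-adjacent to all but at most $d$ other parts. The least possible width is the \emph{twin-width} of the graph. Bonnet et al.~\cite{tww1}, who introduced this parameter, proved that a fixed first-order sentence can be evaluated in linear time once a contraction sequence of bounded width is known.

Gajarsk\'y, Pilipczuk, Przybyszewski, and Toru\'nczyk~\cite{types} extended this to formulas $\varphi(\tup x)$ with free variables. After preprocessing in time $\Oh_{d,\varphi}(n)$, their data structure tests whether a tuple satisfies $\varphi$ in time $\Oh_{d,\varphi}(\log\log n)$. They obtain constant query time only with preprocessing time and space $\Oh_{d,\varphi}(n^{1+\varepsilon})$. They also enumerate the satisfying tuples with constant delay, in an unspecified order. (Subscripts list the parameters on which a hidden constant may depend. From now on, $\Oh(\cdot)$ without a subscript hides an absolute constant.)

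The same doubly logarithmic query time appears in the extension to modular counting quantifiers~\cite{tww5}, in the $\Oh_d(n)$-bit representation of twin-ordered matrices by Pilipczuk, Soko{\l}owski, and Zych-Pawlewicz~\cite{psz}, and in the recent dynamic representation of Bosek et al.~\cite{dynamic}. Kozma and Opler~\cite{ko} achieved constant time for evaluating a pattern-avoiding permutation and its inverse, and for some related queries. Their range counting queries take time $\Oh(\log\log n)$, and they ask whether this can be made constant. To our knowledge, constant query time after linear preprocessing has not been established in graphs of bounded twin-width even for the adjacency relation.

\paragraph*{Our contribution.} We remove the $\log\log n$ factor for all first-order queries. We also make the query time independent of the width and of the quantifier rank, and reduce the space by a logarithmic factor. Call a contraction sequence of a graph on $[n]=\{1,\ldots,n\}$ \emph{convex} if all its parts are intervals.

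\begin{theorem}\label{thm:answer}
Let $\varphi(\tup x)$ be a first-order formula with $|\tup x|=k\geq1$. From a contraction sequence of width $d$ specifying an $n$-vertex graph $G$, one can build in time $\Oh_{d,\varphi}(n)$ a data structure that decides whether $G\models\varphi(\tup a)$, for any $\tup a\in V(G)^{\tup x}$, in time $\Oh(k^2)$. If $V(G)=[n]$ and the sequence is convex, then the data structure occupies $\Oh_{d,\varphi}(n)$ bits.
\end{theorem}

Every contraction sequence becomes convex after renumbering the vertices, and the renumbering can be stored in $n$ words. Both resulting space bounds are optimal already for $d=0$ and adjacency queries. Indeed, there are $2^{n-1}$ graphs on $[n]$ in which each vertex is adjacent to all or none of the smaller ones, and each has a convex sequence of width $0$. Without convexity, one has to distinguish $2^{\Omega(n\log n)}$ perfect matchings. We state the remaining results for convex sequences.

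The second result allows us to count, in constant time, the ways of extending a partial assignment.

\begin{theorem}\label{thm:count}
Let $\varphi(\tup x,\tup y)$ be a first-order formula with $|\tup x|=k\geq1$. From a convex contraction sequence of width $d$ specifying a graph $G$ on $[n]$, one can build in time $\Oh_{d,\varphi}(n)$ a data structure of $\Oh_{d,\varphi}(n)$ bits that, given $\tup a\in[n]^{\tup x}$, returns
\[\#\varphi(\tup a)=|\{\tup b\in[n]^{\tup y} : G\models\varphi(\tup a,\tup b)\}|\]
in time $\Oh_{d,\varphi}(1)$. If $|\tup y|=1$, then the query time is $\Oh(k^2)$.
\end{theorem}

From this we derive a stronger form of the enumeration theorem of~\cite{types}.

\begin{theorem}\label{thm:enum}
Let $\varphi(x_1,\ldots,x_k)$ be a first-order formula. From a convex contraction sequence of width $d$ specifying a graph $G$ on $[n]$, one can build in time $\Oh_{d,\varphi}(n)$ a data structure of $\Oh_{d,\varphi}(n)$ bits that, given $\tup a\in[n]^k$, finds in time $\Oh(k^3)$ the lexicographically least $\tup b\geq\tup a$ with $G\models\varphi(\tup b)$, or reports that there is none. In particular, the satisfying tuples can be listed in lexicographic order, from any starting point, with delay $\Oh(k^3)$.
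\end{theorem}

In all three theorems $\varphi$ may use modular counting quantifiers and, for a convex sequence, the order of $[n]$. The space bounds concern the finished data structures; the preprocessing uses $\Oh_{d,\varphi}(n)$ words.

Constant-time query answering and constant-delay enumeration are known on classes of bounded expansion~\cite{dkt,ks}. With almost linear preprocessing they are also known on nowhere dense classes~\cite{ssv}, as are constant-time counting queries~\cite{vbs}. Dreier, M\"ahlmann, and Toru\'nczyk~\cite{dmt} recently showed that sentences can be evaluated in time $n^{3+o(1)}$ on every monadically dependent class, with no decomposition given. Our results concern the cost of queries, and as in~\cite{types} we assume that the contraction sequence is part of the input.

We record two consequences. The first improves the query time $\Oh_d(\log\log n)$ of~\cite{psz}.

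\begin{corollary}\label{cor:matrix}
A binary $d$-twin-ordered $n\times n$ matrix can be stored in $\Oh_d(n)$ bits so that any entry can be read in time $\Oh(1)$. Given a partition of its $1$-entries into $\Oh_d(n)$ rectangles, the representation can be built in time $\Oh_d(n)$.
\end{corollary}

\begin{corollary}\label{cor:perm}
Fix a pattern $\pi$. A $\pi$-avoiding permutation $\rho$ of $[n]$ can be preprocessed in time $\Oh_\pi(n)$ into $\Oh_\pi(n)$ bits so that the number of points $(i,\rho(i))$ in a given rectangle can be found in time $\Oh(1)$.
\end{corollary}

Corollary~\ref{cor:perm} answers the question of Kozma and Opler for every fixed pattern, with a query time independent of the pattern. It does not retain the optimal dependence on $\pi$ of their space and preprocessing bounds.

The $\log\log n$ factor in~\cite{types} comes from planar point location~\cite{chan}, which is used to find the first time at which two vertices become close. We replace the contraction sequence by a hierarchy of $\Oh(\log n)$ partitions into intervals, with geometrically decreasing numbers of parts. For a fixed vertex $u$, the first level on which $v$ is close to $u$ is then a step function of $v$ with logarithmically many steps, so a fusion tree evaluates it in constant time. We can afford to store such data above level $\Theta(\log\log n)$. Below that level, everything relevant to a query fits in $o(\log n)$ bits, and one table lookup suffices.

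Several ingredients have earlier sources. Contraction in logarithmically many parallel rounds, and naming a part relative to its parent, come from the adjacency labeling scheme of Bonnet et al.~\cite{tww2}. For permutations, Kozma and Opler~\cite{ko} compute balanced divisions in linear time and combine them with tabulation. Our corners are a parity variant of those in~\cite{tww1}. Close tuples, the doubling of the radius with each quantifier, and evaluating a query along the merges of its components are taken from~\cite{types}. The induction on formulas follows the usual one for automatic structures~\cite{kn}. What we add is a linear-time construction of the hierarchy from an arbitrary contraction sequence, a multilinear substitute for the local types of~\cite{types} that supports counting, and its constant-time evaluation within a linear number of bits.

\paragraph*{Organization.} Section~\ref{sec:prelims} fixes the notation. Section~\ref{sec:hierarchy} constructs the hierarchy, and Section~\ref{sec:schemes} translates formulas into computations on it. Theorem~\ref{thm:answer} is proved in Section~\ref{sec:answer}, and the other results in Section~\ref{sec:count}.

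\section{Preliminaries}\label{sec:prelims}

\paragraph*{Graphs.} Graphs are finite, simple, and undirected. Two disjoint vertex sets form a \emph{complete} pair if all edges between them are present, an \emph{anti-complete} pair if none is, and an \emph{impure} pair otherwise. A partition of $[n]$ is \emph{convex} if its parts are intervals. A \emph{rectangle} is a product of two intervals.

\paragraph*{Contraction sequences.} We write a contraction sequence as $\Pp_1,\ldots,\Pp_n$, where $\Pp_1$ consists of singletons and $\Pp_t$ arises from $\Pp_{t-1}$ by merging two parts. It has width at most $d$ if every part of every $\Pp_t$ is impure towards at most $d$ other parts of $\Pp_t$.

The input format is that of~\cite{types}. For each merge of $A$ and $A'$ into $B$, we are given identifiers of these parts and the list of parts $C$ impure towards $B$. We are also given the status (complete, anti-complete, or impure) of the pair $A,A'$, and of the pairs $A,C$ and $A',C$ for each listed $C$. Numbering the leaves of the tree of merges from left to right makes the sequence convex. This numbering and the endpoints of all parts are computable in linear time. Hence we assume from now on that the vertex set is $V=[n]$ and the sequence is convex.

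\paragraph*{First-order logic.} Formulas use the adjacency relation $E$, equality, and the order $<$ of $V$. Besides $\exists$ and $\forall$, we allow the quantifiers ``the number of $y$ such that \dots\ is $j$ modulo $m$'', for constants $j$ and $m\geq2$. Variables come with a fixed order. For a finite set $\tup x$ of variables, a tuple $\tup a\in\Omega^{\tup x}$ is a function from $\tup x$ to $\Omega$, and $\tup a_{\tup z}$ is its restriction to $\tup z\subseteq\tup x$. Juxtaposition denotes the union of tuples with disjoint domains.

\paragraph*{Model of computation.} We use the word RAM with multiplication and division. Words have $w=\Theta(\log n)$ bits and, as usual, are long enough to address the memory in use. All algorithms are deterministic and all bounds are worst-case. We need fusion trees for small sets.

\begin{theorem}[\cite{fw,pt}]\label{thm:fusion}
A set of $m\leq w^2$ integers of $w$ bits can be preprocessed in time $\Oh(m)$ into $\Oh(m)$ words so that the number of its elements not exceeding a given integer can be found in time $\Oh(1)$.
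\end{theorem}

The word-size dependent constants used by this data structure are computed once, in time $w^{\Oh(1)}$.

\section{Balanced hierarchies}\label{sec:hierarchy}

We first extract a sparsity property from the contraction sequence (Lemma~\ref{lem:thin}). From this property alone we then build a hierarchy of logarithmic depth (Lemma~\ref{lem:hierarchy}).

\subsection{Corners}

Let $M$ be the adjacency matrix of a graph $G$ on $V=[n]$. A pair $(u,v)\in\{2,\ldots,n\}^2$ is a \emph{corner} if
\begin{equation}\label{eq:corner}
M(u,v)+M(u-1,v)+M(u,v-1)+M(u-1,v-1)
\end{equation}
is odd. The set of corners is symmetric and contains no pair $(v,v)$. By telescoping, and since $M(1,1)=0$, all $u,v\in V$ satisfy
\begin{equation}\label{eq:recover}
M(u,v)\equiv M(u,1)+M(v,1)+|\{\text{corners in }[u]\times[v]\}|\pmod 2.
\end{equation}
So $G$ is determined by the list of corners together with the list of neighbors of vertex $1$. We call these two lists the \emph{corner description} of $G$.

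\begin{definition}
Two intervals $I,J$, possibly equal, \emph{touch} if $I\times J$ contains a corner. For an integer $c\geq1$, the graph $G$ is \emph{$c$-thin} if for every convex partition $\Qq$ of $V$, at most $c|\Qq|$ pairs $(I,J)\in\Qq^2$ touch.
\end{definition}

\begin{lemma}\label{lem:thin}
A graph with a convex contraction sequence of width $d$ is $(4d+8)$-thin.
\end{lemma}
\begin{proof}
Let $\Qq$ be a convex partition. We show that every nonempty $\Ff\subseteq\Qq$ has a member touching at most $2d+4$ members of $\Ff$. Removing such members one at a time then bounds the number of ordered touching pairs by $2(2d+4)|\Qq|$.

The interval $\{1\}$ touches nothing, so assume $\{1\}\notin\Ff$. For $J\in\Ff$ let $J^+=(J\cup\{\min J-1\})\cap V$; this set has at least two elements. Take the least $t$ such that some $B\in\Pp_t$ contains $I^+$ for some $I\in\Ff$. Then $t>1$, and no part of $\Pp_{t-1}$ contains any of the sets $J^+$.

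If $J_1,J_2,J_3\in\Ff$ appear in this order from left to right, then an interval meeting $J_1^+$ and $J_3^+$ contains $J_2^+$. So each part of $\Pp_{t-1}$ meets at most two of the sets $J^+$. The part $B$ is the one created at time $t$, hence it meets at most four of them, and every other part of $\Pp_t$ meets at most two.

Suppose that $(u,v)\in I\times J$ is a corner, where $J\in\Ff$. Then $u-1,u\in B$, and $M(u-1,v')\neq M(u,v')$ for some $v'\in\{v-1,v\}\subseteq J^+$. Thus $J^+$ meets $B$ or one of the at most $d$ parts impure towards $B$. This leaves at most $4+2d$ choices for $J$.
\end{proof}

\begin{lemma}\label{lem:description}
Given a partition of the $1$-entries of $M$ into $m$ rectangles, the corner description can be computed in time $\Oh(n+m)$. Given a convex contraction sequence of width $d$, it can be computed in time $\Oh_d(n)$.
\end{lemma}
\begin{proof}
Expression~\eqref{eq:corner} is additive in $M$. For the indicator matrix of $[a,b]\times[a',b']$, it is odd exactly at the points of $\{a,b+1\}\times\{a',b'+1\}$ that lie in $\{2,\ldots,n\}^2$. We list these points for all rectangles, radix sort them, and keep those of odd multiplicity. The rectangles meeting the first row give the neighbors of $1$, without repetitions.

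Given a contraction sequence, take the rectangles $X\times Y$ and $Y\times X$ for each pair $X,Y$ that the input reports as complete. There are $\Oh_d(n)$ of them. Once two vertices lie in equal or impure parts, this remains so for the rest of the sequence. An edge is covered by a pair reported at the first such time for its endpoints, and by no other reported pair. So the rectangles partition the $1$-entries.
\end{proof}

In the rest of the paper we assume only that $G$ is $c$-thin and is given by its corner description. We prove Theorems~\ref{thm:answer}--\ref{thm:enum} in this setting, with $c$ in place of $d$. By the two lemmas above, this suffices.

\subsection{Constructing the hierarchy}

For an interval $I$ let $I^\circ=I\setminus\{\min I\}$. For a part $I$ of a convex partition, let $\Gamma(I)$ be the set of parts $J$ of the same partition such that $I^\circ\times J$ contains a corner. We leave out $\min I$ because a single row may contain many corners.

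\begin{lemma}\label{lem:hierarchy}
In time $\Oh(cn)$ one can compute convex partitions $\Qq_0,\ldots,\Qq_h$, where $\Qq_0$ consists of singletons and $\Qq_h=\{V\}$, such that:
\begin{itemize}
\item each part of $\Qq_{i+1}$ is the union of one or two parts of $\Qq_i$;
\item $|\Qq_i|\leq(5/6)^in$;
\item $|\Gamma(I)|\leq6c$ for every $I\in\Qq_i$.
\end{itemize}
Within the same time one can list all sets $\Gamma(I)$, and mark those $J\in\Gamma(I)$ for which $I^\circ\times J^\circ$ contains a corner.
\end{lemma}
\begin{proof}
In $\Qq_0$ all sets $\Gamma(I)$ are empty. Suppose $\Qq_i$ has $m\geq2$ parts. Define the weight of a part as the number of parts it touches, so the total weight is at most $cm$. Pair the first part with the second, the third with the fourth, and so on. There are $\lfloor m/2\rfloor\geq m/3$ pairs, and fewer than $m/6$ of them have total weight above $6c$. Merge each of the other pairs to obtain $\Qq_{i+1}$. Then $|\Qq_{i+1}|\leq 5m/6$.

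Let $I\in\Qq_{i+1}$. If $I$ results from a merge, then every member of $\Gamma(I)$ contains a part of $\Qq_i$ that touches one of the two merged parts, so $|\Gamma(I)|\leq6c$. Otherwise $I$ is also a part of $\Qq_i$, and coarsening the other parts cannot increase $|\Gamma(I)|$.

For the running time, let $\Qq_i'$ be the convex partition formed by the nonempty sets among $\{\min I\}$ and $I^\circ$, for $I\in\Qq_i$. We maintain the list of touching pairs of $\Qq_i'$. It has at most $2c|\Qq_i|$ entries, and it yields the weights, the sets $\Gamma(I)$, and the marks in time $\Oh(c|\Qq_i|)$. For $i=0$ it is the list of corners. Since $\Qq_i'$ refines $\Qq_{i+1}'$, the next list is obtained by renaming the parts and removing duplicates. With the parts of each partition numbered consecutively, radix sort does this in time $\Oh(c|\Qq_i|)$. These bounds sum to $\Oh(cn)$.
\end{proof}

Fix this hierarchy, and note that $\log_2n\leq h\leq\log_{6/5}n$. The members of $\Qq_i$ are the \emph{blocks on level $i$}. Blocks on different levels are treated as different objects, even if they are equal as sets. A block $I$ on level $i<h$ is a \emph{child} of the block $I\up\in\Qq_{i+1}$ containing it. It is the \emph{first} child if $\min I=\min I\up$, and the \emph{second} child otherwise; the \emph{child bit} of $I$ says which. For $v\in V$, let $\at vi$ be the block on level $i$ containing $v$. The notations $\tup u\up$ and $\at{\tup a}i$ apply to tuples entrywise.

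Two distinct blocks $I,J$ on one level are \emph{linked} if $I^\circ\times J^\circ$ contains a corner. The links form a graph on $\Qq_i$ of maximum degree at most $6c$, which is edgeless for $i=0$. We write $\dist$ for the distance in this graph; for tuples of blocks we take the minimum over their entries. Since $I^\circ\subseteq(I\up)^\circ$, linked blocks have equal or linked parents. Hence
\begin{equation}\label{eq:monotone}
\dist(I\up,J\up)\leq\dist(I,J).
\end{equation}

\section{Schemes}\label{sec:schemes}

A scheme evaluates a function on tuples by moving up the hierarchy, treating distant entries of the tuple separately. The central statement is Lemma~\ref{lem:sum}, which handles both quantification and counting.

From now on, $\Os(\cdot)$ hides computable factors depending on $c$ and $\varphi$. In statements about given schemes it may also depend on their parameters (variables, radius, and size bounds), which in all applications are bounded in terms of $c$ and $\varphi$.

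\subsection{Finite and linear schemes}

Let $r\geq1$ and $\tup u\in\Qq_i^{\tup z}$. The \emph{$r$-components} of $\tup u$ are the vertex sets of the connected components of the graph on $\tup z$ that joins $y$ and $y'$ whenever $\dist(\tup u(y),\tup u(y'))\leq r$. As in~\cite{types}, the tuple $\tup u$ is \emph{$r$-close} if it has exactly one $r$-component. By~\eqref{eq:monotone}, the $r$-components of $\tup u$ refine those of $\tup u\up$.

\begin{definition}
Let $\tup x$ be a nonempty finite set of variables, $f\colon V^{\tup x}\to Y$, and $r\geq1$. A \emph{cluster} on level $i$ is an $r$-close tuple $\tup u\in\Qq_i^{\tup z}$ with $\emptyset\neq\tup z\subseteq\tup x$. A \emph{scheme} of radius $r$ for $f$ consists of the following.
\begin{itemize}
\item For each cluster $\tup u$ on level $i$, a set $S_{\tup u}$, and a \emph{state} $\sigma_i(\tup a)\in S_{\tup u}$ for each vertex tuple $\tup a$ with $\at{\tup a}i=\tup u$.
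\item For each tuple $\tup u$ on level $i<h$ such that $\tup u\up$ is a cluster, a \emph{transition} $\delta_{\tup u}\colon\prod_{j=1}^mS_{\tup u_{\tup z_j}}\to S_{\tup u\up}$, where $\tup z_1,\ldots,\tup z_m$ are the $r$-components of $\tup u$. Whenever $\at{\tup a}i=\tup u$, we require
\begin{equation}\label{eq:transition}
\sigma_{i+1}(\tup a)=\delta_{\tup u}\bigl(\sigma_i(\tup a_{\tup z_1}),\ldots,\sigma_i(\tup a_{\tup z_m})\bigr).
\end{equation}
\item An \emph{output map} $\omega$ with $f(\tup a)=\omega(\sigma_h(\tup a))$ for all $\tup a\in V^{\tup x}$.
\end{itemize}
\end{definition}

A scheme is \emph{finite} if $Y$ and all sets $S_{\tup u}$ have size $\Os(1)$. Their elements are then numbered, and the maps are represented by tables.

Let $K$ be the Boolean semiring $(\{0,1\},\vee,\wedge)$ or a ring $\Z_N$ with $N\geq2$ and $\log N=\Os(\log n)$. Operations in $K$ take time $\Os(1)$. A scheme is \emph{$K$-linear} if $Y=K$, each $S_{\tup u}$ is $K^{s_{\tup u}}$ with $s_{\tup u}=\Os(1)$, the transitions are multilinear, and $\omega$ is linear. The maps are then represented by their arrays of coefficients. Writing the elements of $\Z_N$ as $0,\ldots,N-1$, we call a $\Z_N$-linear scheme \emph{short} if, for some $p=\Os(1)$, the coefficients of the transitions from level $i$ have $\Os((i+1)^p)$ binary digits, and the entries of the states on level $0$ have $\Os(1)$ digits.

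\emph{Computing} a scheme means computing its states on level $0$, its transitions, and its output map. A cluster on level $0$ repeats one singleton, so it corresponds to just one vertex tuple.

We store these objects as follows. For a block $I$, let $\ball(I)$ be the list, from left to right, of the $\Os(1)$ blocks within distance $r|\tup x|$ of $I$. Let $\pos(I,J)\geq1$ be the index of $J$ in this list, and put $\pos(I,J)=0$ if $J$ is absent. The \emph{anchor} of a cluster $\tup u$ with domain $\tup z$ is its first entry $I$, and its \emph{address} consists of $\tup z$ and the numbers $\pos(I,\tup u(y))$ for $y\in\tup z$. These numbers are nonzero, so the anchor and the address determine $\tup u$. A transition $\delta_{\tup u}$ is stored at the anchor of $\tup u\up$, indexed by the address of $\tup u\up$ and the child bits of the entries of $\tup u$. Thus each block holds $\Os(1)$ objects, and there are at most $6n$ blocks.

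\subsection{Properties of schemes}

\begin{lemma}\label{lem:convert}
A finite scheme for a $\{0,1\}$-valued function can be converted in time $\Os(n)$ into a $K$-linear scheme whose states are unit vectors, whose transitions map tuples of unit vectors to unit vectors, and whose output map has coefficients in $\{0,1\}$. If $|K|=\Os(1)$, then a $K$-linear scheme can be converted in time $\Os(n)$ into a finite one.
\end{lemma}
\begin{proof}
For the first statement, replace $S_{\tup u}$ by $K^{S_{\tup u}}$ and each $q\in S_{\tup u}$ by the unit vector $e_q$, and extend all maps multilinearly. For the second, tabulate the maps.
\end{proof}

\begin{lemma}\label{lem:boolean}
Given finite schemes for $f_1\colon V^{\tup x_1}\to\{0,1\}$ and $f_2\colon V^{\tup x_2}\to\{0,1\}$, a set $\tup x\supseteq\tup x_1\cup\tup x_2$, and $g\colon\{0,1\}^2\to\{0,1\}$, one can compute in time $\Os(n)$ a finite scheme for the function $\tup a\mapsto g(f_1(\tup a_{\tup x_1}),f_2(\tup a_{\tup x_2}))$ on $V^{\tup x}$.
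\end{lemma}
\begin{proof}
Let $r_1,r_2$ be the given radii. We use the radius $r=\max(r_1,r_2)$. Suppose $\tup a\in V^{\tup z}$ and $\at{\tup a}i$ is $r$-close. The new state of $\tup a$ on level $i$ lists, for $t=1,2$, the states in the $t$th scheme of the restrictions of $\tup a$ to the $r_t$-components of $\at{\tup a_{\tup z\cap\tup x_t}}i$. The $t$th list is empty if $\tup z\cap\tup x_t=\emptyset$.

Consider a transition from $\tup u\in\Qq_i^{\tup z}$, with $r$-components $\tup z_1,\ldots,\tup z_m$. Each $r_t$-component of $\tup u_{\tup z\cap\tup x_t}$ lies in one $\tup z_j$, and is an $r_t$-component of $\tup u_{\tup z_j\cap\tup x_t}$. So the arguments of the new transition contain the old states of all these components. Applying the old transitions to them gives the new state on level $i+1$. Each table is computed in time $\Os(1)$. On level $h$ the state consists of the old states of $\tup a_{\tup x_1}$ and $\tup a_{\tup x_2}$, which determine the output.
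\end{proof}

\begin{lemma}\label{lem:sum}
Let $\tup x\neq\emptyset$ and $y\notin\tup x$. Given a $K$-linear scheme for $f\colon V^{\tup x\cup\{y\}}\to K$, one can compute in time $\Os(n)$ a $K$-linear scheme for the function $\tup a\mapsto\sum_{b\in V}f(\tup ab)$ on $V^{\tup x}$. If the given scheme is short, then so is the new one.
\end{lemma}
\begin{proof}
Let the given scheme have radius $r$ and states $\sigma_i$. Throughout, $b$ is assigned to the variable $y$. We first extend the states to all nonempty tuples by setting
\[\hs_i(\tup a)=\bigotimes_{\tup z'}\sigma_i(\tup a_{\tup z'}),\]
where $\tup z'$ ranges over the $r$-components of $\at{\tup a}i$. That is, $\hs_i(\tup a)$ has one coordinate for each choice of a coordinate in every factor, and it holds the product of the chosen entries. The factors are indexed by components, so their order plays no role. The set of coordinates has size $\Os(1)$ and depends only on $\at{\tup a}i$. We have
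\begin{align}
\hs_i(\tup a\tup a')&=\hs_i(\tup a)\otimes\hs_i(\tup a')&&\text{if }\dist(\at{\tup a}i,\at{\tup a'}i)>r,\label{eq:product}\\
\hs_{i+1}(\tup a)&=T_{\tup u}\,\hs_i(\tup a)&&\text{if }\at{\tup a}i=\tup u.\label{eq:lift}
\end{align}
Here $T_{\tup u}$ is the tensor product, over the $r$-components $\tup z'$ of $\tup u\up$, of the transitions $\delta_{\tup u_{\tup z'}}$, each viewed as a linear map on the tensor product of its arguments. The matrix $T_{\tup u}$ can be computed from $\tup u$ in time $\Os(1)$.

For a block $J\in\Qq_i$ and a tuple $\tup a$ whose domain is a nonempty subset of $\tup x$, put
\[\beta_i(J)=\sum_{b\in J}\sigma_i(b),\qquad\mu_i(\tup a,J)=\sum_{b\in J}\hs_i(\tup ab).\]
We compute all vectors $\beta_i(J)$ in time $\Os(n)$ from
\begin{equation}\label{eq:beta}
\beta_0(\{b\})=\sigma_0(b),\qquad\beta_{i+1}(J)=\sum_{I:\,I\up=J}T_I\,\beta_i(I).
\end{equation}

The new scheme has radius $2r$. If $\at{\tup a}i$ is $2r$-close, then the new state is the concatenation
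\begin{equation}\label{eq:newstate}
\tau_i(\tup a)=\Bigl(\hs_i(\tup a),\ \bigl(\mu_i(\tup a,J) : J\in\Qq_i,\ \dist(J,\at{\tup a}i)\leq r\bigr)\Bigr).
\end{equation}
It has $\Os(1)$ coordinates. On level $0$ it consists of two given states. On level $h$ it contains $\mu_h(\tup a,V)$, and the required output is $\omega(\mu_h(\tup a,V))$.

We now construct the transitions. Let $\tup u$ be a tuple on level $i$ such that $\tup u\up$ is $2r$-close. Let $\at{\tup a}i=\tup u$, and let $\tup a_1,\ldots,\tup a_m$ be the restrictions of $\tup a$ to the $2r$-components of $\tup u$. By~\eqref{eq:product} and~\eqref{eq:lift},
\begin{equation}\label{eq:control}
\hs_{i+1}(\tup a)=T_{\tup u}\bigotimes_{t=1}^m\hs_i(\tup a_t),\qquad
\mu_{i+1}(\tup a,J)=\sum_{I:\,I\up=J}T_{\tup uI}\,\mu_i(\tup a,I).
\end{equation}
By the triangle inequality, a block $I\in\Qq_i$ is within distance $r$ of at most one of the tuples $\at{\tup a_j}i$. Summing~\eqref{eq:product} over $b\in I$ therefore gives
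\begin{equation}\label{eq:cases}
\mu_i(\tup a,I)=
\begin{cases}
\mu_i(\tup a_j,I)\otimes\bigotimes_{t\neq j}\hs_i(\tup a_t)&\text{if }\dist(I,\at{\tup a_j}i)\leq r,\\[2pt]
\beta_i(I)\otimes\bigotimes_{t}\hs_i(\tup a_t)&\text{if }\dist(I,\tup u)>r.
\end{cases}
\end{equation}
Which case applies depends only on $\tup u$ and $I$. In both cases, and in the first formula of~\eqref{eq:control}, the product takes exactly one factor from each $\tau_i(\tup a_t)$, while $\beta_i(I)$ does not depend on $\tup a$. So~\eqref{eq:control} and~\eqref{eq:cases} express $\tau_{i+1}(\tup a)$ as a multilinear function of $\tau_i(\tup a_1),\ldots,\tau_i(\tup a_m)$ that depends only on $\tup u$. Each of its coefficients is a sum of $\Os(1)$ products of $\Os(1)$ factors, and each factor is an old coefficient from level $i$ or an entry of some $\beta_i(I)$. Hence each transition is computed in time $\Os(1)$.

Finally, suppose that the given scheme is short, with exponent $p$. Reduction modulo $N$ does not increase a nonnegative integer. So step $i$ of~\eqref{eq:beta} adds $\Os((i+1)^p)$ digits, and the entries of $\beta_i(I)$ have $\Os((i+1)^{p+1})$ digits. The new scheme is thus short with exponent $p+1$.
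\end{proof}

\subsection{Schemes for formulas}

\begin{proposition}\label{prop:formula}
For every formula $\varphi(\tup x)$ with $\tup x\neq\emptyset$, a finite scheme for the truth value of $\varphi$ on $V^{\tup x}$ can be computed in time $\Os(n)$.
\end{proposition}
\begin{proof}
Introduce a unary predicate $U$ for the neighbors of vertex $1$ and a binary predicate $\Cor$ for the corners. By~\eqref{eq:recover}, the relation $E$ is definable from $<$, $U$, and $\Cor$. Indeed, the number of corners in $[u]\times[v]$ is odd if and only if there is an odd number of $u'\leq u$ for which an odd number of $v'\leq v$ satisfy $\Cor(u',v')$. Equality is definable from $<$. So we may assume that $\varphi$ uses only $<$, $U$, and $\Cor$.

\begin{claim}\label{cl:atoms}
Finite schemes of radius $1$ for $U(x)$, $x<y$, and $\Cor(x,y)$ can be computed in time $\Os(n)$.
\end{claim}
\begin{proof}
For $U(x)$, the state is the truth value and the transitions copy it. The atoms $x<x$ and $\Cor(x,x)$ are always false, so assume that $x$ and $y$ are distinct. In both remaining schemes, the state of a close pair is the truth value of the atom. It is false on level $0$, and a transition from a close pair copies it. It remains to handle single vertices, and transitions from pairs $(I,J)$ of distinct, unlinked blocks.

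For $x<y$, single vertices have a trivial state. The truth value is determined by $I$ and $J$, as they are disjoint intervals.

For $\Cor(x,y)$, the state of a vertex $v$ in a block $I\in\Qq_i$ is a special symbol $\bot$ if $v=\min I$. Otherwise it is
\[\{J\in\Qq_i : (v,\min J)\text{ is a corner}\},\]
which is a subset of $\Gamma(I)$. There are at most $2^{6c}+1$ possible states. The transition from $I$ maps a set $X\subseteq\Gamma(I)$ to $\{J\up : J\in X,\ J\text{ is a first child}\}\subseteq\Gamma(I\up)$. It maps $\bot$ to the state of the known vertex $\min I$ on level $i+1$. That state is $\bot$ if $I$ is a first child. Otherwise we find it by testing whether $(\min I,\min J)$ is a corner for each $J\in\Gamma(I\up)$.

Now let $u\in I$ and $v\in J$, where $I,J$ are distinct and unlinked. If neither state is $\bot$, then $(u,v)\in I^\circ\times J^\circ$ is not a corner. If only $v$ has state $\bot$, then $(u,v)$ is a corner if and only if $J$ belongs to the state of $u$. The case where only $u$ has state $\bot$ is symmetric. If both states are $\bot$, we test the pair $(\min I,\min J)$.

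Filling all tables requires $\Os(n)$ tests, all known in advance. We answer them together, by radix sorting the tested pairs along with the corners.
\end{proof}

We proceed by induction on $\varphi$, allowing $\tup x$ to be any nonempty finite set containing the free variables. Claim~\ref{cl:atoms} and Lemma~\ref{lem:boolean} handle atoms, unused variables, and Boolean connectives. For $\exists y\,\psi$, rename $y$ so that $y\notin\tup x$ and take a finite scheme for $\psi$ on $\tup x\cup\{y\}$. Make it linear over the Boolean semiring by Lemma~\ref{lem:convert}, sum over $y$ by Lemma~\ref{lem:sum}, and convert the result back into a finite scheme. For a quantifier counting modulo $m$, do the same over $\Z_m$ and compose the output map with the test for the required residue. Universal quantifiers reduce to existential ones. There are $\Os(1)$ steps in total.
\end{proof}

\section{Query answering}\label{sec:answer}

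We now show how to evaluate a scheme without visiting all levels. Fix a scheme of radius $r$ on a set $\tup x$ of $k$ variables. We assume that it is either short with exponent $p$, or finite, in which case we set $p=0$. By components we mean $r$-components. Put
\[\lambda=\lceil\log_2n\rceil,\qquad\ell=\lceil2\log_{6/5}\lambda\rceil.\]
By Lemma~\ref{lem:hierarchy},
\begin{equation}\label{eq:few}
\sum_{i\geq\ell}|\Qq_i|\leq6n/\lambda^2.
\end{equation}

We assume that $n$ exceeds a sufficiently large threshold $n_0=\Os(1)$. Below the threshold we store all $n^k$ values of the function, and a query takes $\Oh(k)$ steps to locate its answer. Above it, we have $\ell\leq h$, any $\Os(1)$ bits fit in one word, and a pointer into $\Os(n)$ bits fits in $\Oh(1)$ words. This is what allows the query time to have an absolute constant.

\subsection{The upper levels}

For $u,v\in V$ let
\[\first(u,v)=\min\{i\geq\ell : \dist(\at ui,\at vi)\leq r\}.\]

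\begin{lemma}\label{lem:upper}
In time $\Os(n)$ one can build a data structure of $\Os(n)$ bits that returns each of the following in time $\Oh(1)$:
\begin{itemize}
\item the block $\at vi$, given $v\in V$ and $i\geq\ell$;
\item the number $\pos(I,J)$ and the child bit of $I$, given blocks $I,J$ on a level $i\geq\ell$;
\item the number $\first(u,v)$, given $u,v\in V$.
\end{itemize}
\end{lemma}
\begin{proof}
Mark the minima of the blocks of $\Qq_\ell$ in a vector of $n$ bits. The index of $\at v\ell$ is the number of marks in $[v]$. As usual~\cite{jacobson}, we find it in constant time by storing this number at every multiple of $\lfloor\lambda/2\rfloor$, together with a table that counts the ones in strings of length $\lfloor\lambda/2\rfloor$. This takes $\Oh(n)$ bits and time.

By~\eqref{eq:few}, we may spend $\Os(\lambda)$ words and $\Os(\lambda^2)$ time on each block $I$ on a level $i\geq\ell$. We store its child bit, the array of its ancestors, the list $\ball(I)$, and the structure of Theorem~\ref{thm:fusion} for the minima of the blocks in this list. This supports the first two queries.

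For $I\in\Qq_\ell$ and $i\geq\ell$, let $W_i$ be the union of the blocks within distance $r$ of the ancestor of $I$ on level $i$. For $u\in I$, the value $\first(u,v)$ is the least $i$ with $v\in W_i$. Each $W_i$ is a union of $\Os(1)$ intervals. The endpoints of all these intervals cut $V$ into $\Os(\lambda)\leq w^2$ intervals, on each of which $\first(u,\cdot)$ is constant. We compute these intervals and values naively in time $\Os(\lambda^2)$, store them at $I$, and apply Theorem~\ref{thm:fusion} to their left endpoints. This supports the third query.
\end{proof}

\subsection{The lower levels}

\begin{lemma}\label{lem:lower}
In time $\Os(n)$ one can build a data structure of $\Os(n)$ bits with the following property. Given $\tup a\in V^{\tup x}$, it returns in time $\Oh(k^2)$ the components $\tup z$ of $\at{\tup a}\ell$ and pointers to the states $\sigma_\ell(\tup a_{\tup z})$. These states are kept in a table with $\Os(\sqrt n)$ entries.
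\end{lemma}
\begin{proof}
The \emph{record} of a block $I$ on level $i\leq\ell$ consists of:
\begin{itemize}
\item the child bit of $I$, if $i<\ell$;
\item for each $J$ in $\ball(I)$, in order, the distance $\dist(I,J)$ and, if $i<\ell$, the number $\pos(I\up,J\up)$ and the child bit of $J$;
\item the level-$0$ states or the transitions stored at $I$, with their indices.
\end{itemize}
We write numbers in binary and separate them by delimiters, at a constant-factor cost. A record contains no global identifier of a vertex or a block, so it has $\Os((i+1)^p)$ bits.

For a tuple $\tup a\in V^{\tup x}$, let $P_i$ be the $k\times k$ matrix with entries $P_i(y,y')=\pos(\at{\tup a(y)}i,\at{\tup a(y')}i)$.

\begin{claim}\label{cl:decode}
The components of $\at{\tup a}\ell$ and their states can be computed in time $\Os(\lambda^{\Oh(1)})$ from $P_\ell$ and the records of the blocks $\at{\tup a(y)}i$, for $y\in\tup x$ and $i\leq\ell$.
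\end{claim}
\begin{proof}
We first compute $P_{\ell-1},\ldots,P_0$, in this order. Let $I=\at{\tup a(y)}i$ and $J=\at{\tup a(y')}i$. If $P_{i+1}(y,y')=0$, then $P_i(y,y')=0$ by~\eqref{eq:monotone}. Otherwise, $J$ is the unique block that has the child bit given in the record of $J$, and whose parent has index $P_{i+1}(y,y')$ in $\ball(I\up)$. We search for this combination in the record of $I$. The index at which it occurs is $P_i(y,y')$, and if it does not occur, then $P_i(y,y')=0$.

The matrices $P_i$ and the recorded distances give the components on all levels $i\leq\ell$, together with their addresses. So we can read the states on level $0$ from the records, and apply~\eqref{eq:transition} level by level. Each transition needed is stored at an entry of some $\at{\tup a}i$ with $i\leq\ell$, and hence appears in one of the given records.
\end{proof}

We next arrange the records so that the relevant ones can be fetched at once. Let $g=\lceil\sqrt\lambda\rceil$, and cut $V$ into consecutive \emph{windows} of $g$ vertices, the last one possibly shorter. The \emph{code} of a window lists, for each level $i\leq\ell$, the records of the blocks meeting the window, from left to right. The parent of the first block in one list is the first block in the next list. Two consecutive blocks share a parent if and only if the later one is a second child. So the code and the offset of a vertex $v$ in its window determine the records of $\at v0,\ldots,\at v\ell$.

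Since $\ell=\Oh(\log\lambda)$, each code has $\Os(g\,\ell^{p+1})\leq\lambda^{2/3}$ bits. The common refinement of two convex partitions has at most as many parts as the two have together. So there are at most $|\Qq_i|+\lceil n/g\rceil$ intersecting pairs of a window and a block on level $i$. The total length of the codes is therefore at most
\[\sum_{i=0}^{\ell}\bigl((5/6)^in+\lceil n/g\rceil\bigr)\cdot\Os((i+1)^p)=\Os(n+n\ell^{p+1}/g)=\Os(n).\]
We write the codes one after another, in time $\Os(n)$. For every group of $\lambda$ consecutive windows, we store where its first code starts. For every window, we store the length of its code and its start relative to the group, in $\Oh(\log\lambda)$ bits. This adds $\Oh(n)$ bits, and any code can now be fetched in time $\Oh(1)$.

The \emph{key} of $\tup a$ consists of the $k$ codes of the windows containing its entries, the $k$ offsets in these windows, and the matrix $P_\ell$, all in fields of fixed length. It has $\Os(\lambda^{2/3})\leq\lambda/2$ bits, and by Lemma~\ref{lem:upper} it can be assembled in time $\Oh(k^2)$. By Claim~\ref{cl:decode}, the key determines the required answer. During preprocessing we run the decoding procedure on all $\Oh(\sqrt n)$ bit strings of this length and tabulate the results. If the procedure fails or exceeds its time bound, then the string is not a key, and we store an arbitrary entry. Each entry takes $\Os(1)$ words, so the table takes $\Os(\sqrt n\,\lambda^{\Oh(1)})\leq\Os(n)$ bits and time.
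\end{proof}

\subsection{Data structure}

Let $\tup u$ be a cluster on level $i\geq\ell$, and let $i\leq j\leq h$. All ancestors of $\tup u$ are clusters, so the transitions leading from $\tup u$ to level $j$ have one argument each. Their composition is the \emph{jump} from $\tup u$ to level $j$. It maps $\sigma_i(\tup a)$ to $\sigma_j(\tup a)$ whenever $\at{\tup a}i=\tup u$.

An \emph{expression} is a rooted tree whose leaves point to states, and whose inner nodes point to transitions or jumps to be applied to the values of their children.

\begin{lemma}\label{lem:expression}
In time $\Os(n)$ one can build a data structure of $\Os(n)$ bits that, given $\tup a\in V^{\tup x}$, produces in time $\Oh(k^2)$ an expression with $\Oh(k^2)$ nodes and value $\sigma_h(\tup a)$. All pointers lead into a fixed collection of $\Os(n/\lambda)$ stored states, transitions, and jumps.
\end{lemma}
\begin{proof}
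Build the structures of Lemmas~\ref{lem:upper} and~\ref{lem:lower}. Store all transitions from levels $i\geq\ell$, and all jumps. The jump from $\tup u$ to level $j$ is kept in an array at the anchor of $\tup u$, indexed by $j$ and the address of $\tup u$. It is a table or a matrix of $\Os(1)$ words, and is computed in time $\Os(1)$ from the jump to level $j-1$. By~\eqref{eq:few} there are $\Os(n/\lambda)$ such objects, so the time and space bounds hold.

Given $\tup a$, form the complete graph on $\tup x$ in which the edge $yy'$ has weight $\first(\tup a(y),\tup a(y'))$. Compute a minimum spanning tree and sort its edges, in time $\Oh(k^2)$. By~\eqref{eq:monotone}, for $i\geq\ell$ the components of $\at{\tup a}i$ are the connected components formed by the edges of weight at most $i$. The tree edges of weight at most $i$ form the same components, so for any $i\geq\ell$ we can find them in time $\Oh(k)$.

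Let $i_0=\ell$, and let $i_1<\dots<i_m$ be the distinct weights of tree edges that exceed $\ell$; here $m\leq k-1$. Lemma~\ref{lem:lower} supplies the states of the components on level $i_0$, which are the leaves of the expression. Suppose we have expressions for the components on level $i_t$, where $t<m$. The components do not change on levels $i_t,\ldots,i_{t+1}-1$. We apply one jump to each of them to reach level $i_{t+1}-1$, and then one transition for each component on level $i_{t+1}$. On level $i_m$ there is a single component, and a last jump takes it to level $h$.

By Lemma~\ref{lem:upper}, the map needed for a component $\tup z$ is located in time $\Oh(|\tup z|)$. The components on one level partition $\tup x$, so each of the at most $k$ stages takes time $\Oh(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:answer}]
Apply Lemma~\ref{lem:expression} to the finite scheme of Proposition~\ref{prop:formula}. Given $\tup a$, evaluate the resulting expression from the leaves up, and apply $\omega$. A node with $m$ children needs one table lookup, whose index is computed in time $\Oh(m)$. So the query time is $\Oh(k^2)$. If the input sequence was not convex, we also store the renumbering from Section~\ref{sec:prelims} and apply it to $\tup a$ first.
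\end{proof}

\section{Counting and enumeration}\label{sec:count}

The remaining results follow from Lemma~\ref{lem:expression} applied to linear schemes.

\subsection{Counting queries}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $N=n^{|\tup y|}+1$, so that $\#\varphi(\tup a)$ is determined by its residue modulo $N$. Compute a finite scheme for $\varphi(\tup x,\tup y)$ by Proposition~\ref{prop:formula}. Lemma~\ref{lem:convert} makes it $\Z_N$-linear with all entries and coefficients in $\{0,1\}$, and hence short. Applying Lemma~\ref{lem:sum} once for each variable of $\tup y$ gives a short scheme for $\#\varphi$. To this scheme we apply Lemma~\ref{lem:expression}. Each node of an expression is evaluated with $\Os(1)$ operations in $\Z_N$, so a query takes time $\Os(1)$.

Now suppose $|\tup y|=1$. To get an absolute constant, we avoid computing whole state vectors. Lemma~\ref{lem:sum} has been applied once, so the states have the form~\eqref{eq:newstate}. By Lemma~\ref{lem:convert}, the first part $\hs_i(\tup a)$ is a unit vector $e_q$. We call $q$ the \emph{control} of the state, and the remaining coordinates its \emph{counters}.

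\begin{claim}\label{cl:additive}
Every transition and every jump maps arguments $(e_{q_1},\nu_1),\ldots,(e_{q_m},\nu_m)$ to
\[\Bigl(e_q,\ \gamma+\sum_{j=1}^mA_j\nu_j\Bigr),\]
where $q$, the vector $\gamma$, and the matrices $A_j$ depend only on the map and on $q_1,\ldots,q_m$, and every column of every $A_j$ is a unit vector.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:convert}, the maps $T_{\tup u}$ and $T_{\tup uI}$ in~\eqref{eq:control} send unit vectors to unit vectors. So the first formula of~\eqref{eq:control} yields a unit vector $e_q$. The terms from the second case of~\eqref{eq:cases} depend only on the controls, and they form $\gamma$. A counter of the $j$th argument is a coordinate of some $\mu_i(\tup a_j,I)$. It occurs only in the first case of~\eqref{eq:cases}, for this block $I$. There it is tensored with unit vectors and passed through $T_{\tup uI}$, so it is added to exactly one coordinate of $\mu_{i+1}(\tup a,I\up)$. By~\eqref{eq:monotone}, that coordinate is a counter of the result. This proves the claim for transitions. For jumps, note that the identity has the stated form, and that the form is preserved when maps with one argument are composed.
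\end{proof}

Let $X$ be a set of counters of the result of such a map, and let $X_j$ be the set of columns of $A_j$ whose entry $1$ lies in a row from $X$. By Claim~\ref{cl:additive}, the sum of the counters in $X$ equals
\begin{equation}\label{eq:pull}
\sum_{t\in X}\gamma[t]+\sum_{j=1}^m\sum_{t\in X_j}\nu_j[t].
\end{equation}
For each map in the collection of Lemma~\ref{lem:expression}, we tabulate $q$ as a function of $q_1,\ldots,q_m$. We also tabulate $X_1,\ldots,X_m$ and $\sum_{t\in X}\gamma[t]$ as functions of $q_1,\ldots,q_m$ and $X$. For each state in the collection, we tabulate its control and the sums of all sets of its counters. This takes $\Os(1)$ words and time per object, so $\Os(n)$ bits in total.

Given the expression for a query, we first compute the controls of all nodes, from the leaves up. The output map has coefficients in $\{0,1\}$, so the answer is the sum of a fixed set of counters at the root. We expand this sum by~\eqref{eq:pull} from the root down, adding one tabulated number modulo $N=n+1$ at each node. A node with $m$ children takes time $\Oh(m+1)$ in both passes, so the query time is $\Oh(k^2)$.
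\end{proof}

\subsection{Query enumeration}

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
For $j\in[k]$ let $\varphi_j(x_1,\ldots,x_j)=\exists x_{j+1}\ldots\exists x_k\,\varphi$. Let $\nxt_j(a_1,\ldots,a_{j-1},t)$ be the least $b\geq t$ with $G\models\varphi_j(a_1,\ldots,a_{j-1},b)$, or $n+1$ if there is none. For $t\in V$ we have
\[\nxt_j(a_1,\ldots,a_{j-1},t)=1+\bigl|\{b\in V : G\models\neg\exists z\,(t\leq z\leq b\wedge\varphi_j(a_1,\ldots,a_{j-1},z))\}\bigr|.\]
So Theorem~\ref{thm:count}, with one counted variable, evaluates each $\nxt_j$ in time $\Oh(k^2)$.

Given $\tup a=(a_1,\ldots,a_k)$, we test $\varphi(\tup a)$ by Theorem~\ref{thm:answer} and return $\tup a$ if it holds. Otherwise we find the largest $j$ for which $b_j=\nxt_j(a_1,\ldots,a_{j-1},a_j+1)$ is at most $n$. If there is no such $j$, then no larger tuple satisfies $\varphi$. If there is one, the answer has entries $b_i=a_i$ for $i<j$, then $b_j$, and then $b_i=\nxt_i(b_1,\ldots,b_{i-1},1)$ for $i>j$. This takes $\Oh(k)$ queries in total. To enumerate, we repeat the query with the lexicographic successor of the last tuple found.
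\end{proof}

\subsection{Matrices and permutations}

A binary matrix is \emph{$d$-twin-ordered}~\cite{psz} if its rows and its columns can each be merged into a single group, by joining two consecutive groups at a time, so that every row group and every column group always has at most $d$ non-constant intersections with groups of the other kind.

\begin{proof}[Proof of Corollary~\ref{cor:matrix}]
Let $G$ be the graph on $[2n]$ with an edge $\{i,n+j\}$ for each $1$-entry $(i,j)$. The merges above, followed by merging the rows with the columns, form a convex contraction sequence of width at most $d$. So $G$ is $(4d+8)$-thin by Lemma~\ref{lem:thin}, and Lemma~\ref{lem:description} computes its corner description from the rectangles. Apply Theorem~\ref{thm:answer}, in the version for thin graphs, to $E(x,y)$.
\end{proof}

A binary matrix \emph{avoids} a permutation $\pi$ if the permutation matrix of $\pi$ cannot be obtained from it by deleting rows and columns and changing ones to zeros. A permutation avoids $\pi$ if its matrix does. By the theorem of Marcus and Tardos~\cite{mt}, a $\pi$-avoiding matrix with at most $m$ rows and at most $m$ columns has $\Oh_\pi(m)$ ones.

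\begin{proof}[Proof of Corollary~\ref{cor:perm}]
Let $G$ be the graph on $[2n]$ with edges $\{i,n+\rho(i)\}$. By Lemma~\ref{lem:description}, its corner description can be computed in time $\Oh(n)$. A convex partition $\Qq$ of $[2n]$ divides the rows and the columns of the matrix of $\rho$ into at most $|\Qq|$ intervals each. The matrix marking the cells of this division that contain a $1$ avoids $\pi$, since an occurrence of $\pi$ would lift to $\rho$. Hence only $\Oh_\pi(|\Qq|)$ rectangles $I\times J$ with $I,J\in\Qq$ contain a $1$ of the adjacency matrix of $G$. A corner $(u,v)$ requires a $1$ in $\{u-1,u\}\times\{v-1,v\}$, so each of these rectangles accounts for at most four touching pairs. Thus $G$ is $\Oh_\pi(1)$-thin.

Apply Theorem~\ref{thm:count}, in the version for thin graphs, to
\[\varphi(x_1,x_2,x_3,x_4,y)\ =\ x_1\leq y\leq x_2\ \wedge\ \exists z\,\bigl(E(y,z)\wedge x_3\leq z\leq x_4\bigr).\]
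The number of points in $[a,b]\times[a',b']$ is $\#\varphi(a,b,n+a',n+b')$. As $k=4$ and one variable is counted, the query time is an absolute constant.
\end{proof}

\end{document}
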